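# Effective dynamics for chaos synchronization in networks with non-commuting time-varying couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

A lattice of chaotic maps with symmetric, positive definite couplings that vary in time on a fixed graph is studied. For commuting couplings, the transversal Lyapunov spectrum is known to be that of a static matrix, their weighted geometric mean. We remove the commutativity assumption. We show that the best transversal exponent is an average over the κ slowest modes of that matrix, where κ is 1 for a path, 2 for a cycle, N − 2 for any other bipartite graph on N sites, and N − 1 for all remaining graphs. The bound holds for every ergodic switching rule, and it is approached by altering a static lattice at an arbitrarily small fraction of the time steps. On graphs of the last class, switching one link at a time reproduces exactly any prescribed static network with the same volume contraction, including the all-to-all one. Finally, we show that an effective static lattice always exists but, contrary to an earlier expectation, need not be circulant when the link probabilities are translation invariant.

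**Keywords:** coupled map lattice; time-varying coupling; chaos synchronization; effective dynamics

## 1. Introduction

Neurons, moving agents and communicating machines form networks whose links change while the elements evolve. The ability of such a network to synchronize is usually studied by replacing it with a static one. For flows, this is justified when the switching is fast [2, 3]. It can also be done when the coupling matrices commute [4, 5]. Pereira, Szmoski and Pinto [1] carried out the replacement for maps with random circulant couplings. They obtained the whole transversal spectrum from weighted geometric means of the coupling eigenvalues, and built a static lattice with that spectrum. They expected a circulant effective matrix to exist whenever the link probabilities are translation invariant.

Less is known without commutativity. The Hajnal diameter characterizes the transversal exponent [6], and mean square stability has a spectral criterion [7], but neither says how much switching can gain. Amritkar and Hu [5] argued that non-commuting couplings are in general more stable than their time average. Zhang and Strogatz [8] beat the optimal static networks of [9] by using commuting all-to-all couplings and the curvature of the master stability function. Windows of stability at intermediate switching rates are analysed in [10]. To our knowledge, the best exponent that switching can produce on a given graph has not been determined.

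The main idea of this work is that the formula of [1] survives as a family of inequalities, one for each exterior power in which the graph preserves a sign pattern. In every other exterior power, a fixed finite sequence of link activations can cancel the dominant term of an arbitrarily long product. These two facts give the optimum on every connected graph. They also give a converse to the construction of [1]: on most graphs, every positive definite static network is the effective network of some switching rule.

Section 2 defines the lattice and Section 3 the quantities that govern its stability. Section 4 presents the effective quantities, the effective coupling and an example. Section 5 contains the conclusions. The longer derivations are in the appendices.

## 2. Coupled map lattice

We consider $N\ge3$ copies of an interval map $g$, coupled according to

$$
y_{n+1}=G_n f(y_n),\qquad f(y)_i=g(y_i). \tag{1}
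$$

### 2.1. Topology

The links that may be used form a connected simple graph $\mathcal G$, called the *substrate*. For a link $e=\{i,j\}$, let $a_e$ be the difference of the $i$-th and $j$-th coordinate vectors, and let $L_e=a_ea_e^{\mathsf T}$. A *Laplacian on* $\mathcal G$ is a matrix $L=\sum_e w_eL_e$ with all $w_e\ge0$.

A coupling matrix is *admissible* if it has the form $G=I-L$ and is positive definite. It is then symmetric and stochastic. Positive definiteness excludes overshooting, and it holds whenever each site gives its own state a weight greater than $1/2$. The simplest admissible matrices are the *single-link steps*

$$
E_e(t)=e^{-tL_e}=I-\tfrac12(1-e^{-2t})L_e,\qquad t\ge0 .
$$

A *protocol* is a stationary ergodic sequence $(G_n)$ of admissible matrices with $\mathbb E|\ln\det G_0|<\infty$. Periodic sequences are included by giving them a uniformly random phase. We assume no independence, translation invariance or commutativity.

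## 3. Methods

### 3.1. Chaos synchronization

The manifold $\mathcal S=\{y_1=\dots=y_N\}$ is invariant under (1), and the motion on it is given by $g$. We denote by $\lambda_U$ the Lyapunov exponent of this motion. Transversal perturbations lie in $V=\mathbf 1^\perp$, of dimension $d=N-1$. Every admissible matrix fixes $\mathbf 1=(1,\dots,1)^{\mathsf T}$ and preserves $V$.

### 3.2. Linear stability analysis

Along a synchronized orbit $(s_n)$, the Jacobian of $n$ steps is $\prod_{t<n}g'(s_t)$ times $H_n=G_{n-1}\cdots G_0$. The transversal exponents are therefore $\lambda_U+\ln\hat\theta_m$. Here the *effective coupling eigenvalues* $\hat\theta_1\ge\dots\ge\hat\theta_d>0$ are the almost sure limits defined by

$$
\hat\theta_1\cdots\hat\theta_k=\lim_{n\to\infty}\big\|\wedge^k(H_n|_V)\big\|^{1/n}. \tag{2}
$$

The manifold is linearly stable when $\lambda_\perp=\lambda_U+\ln\hat\theta_1<0$. For a protocol of period $T$, the numbers $\hat\theta_m^{\,T}$ are the moduli of the eigenvalues of $H_T|_V$.

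We compare the protocol with its *mean coupling*

$$
\bar G=\exp\big(\mathbb E\ln G_0\big), \tag{3}
$$

whose eigenvalues on $V$ are denoted by $\bar\theta_1\ge\dots\ge\bar\theta_d$. If commuting matrices $G^{(j)}$ occur with probabilities $\pi_j$, then $\bar G=\prod_j(G^{(j)})^{\pi_j}$. In this notation, the result of [1] is that $\hat\theta_m=\bar\theta_m$ for all $m$. The gain obtained for maps in [8] comes from the logarithm in (3), so it is already contained in $\bar G$.

## 4. Results and Discussion

### 4.1. The effective quantities

We associate with the substrate a set $R\subset\{1,\dots,d\}$, with least element $\kappa$.

| Substrate | $R$ | $\kappa$ |
|---|---|---|
| path | all $k$ | $1$ |
| cycle | the even $k$, and $d$ | $2$ |
| any other bipartite graph | $\{d-1,d\}$ | $N-2$ |
| any other graph | $\{d\}$ | $N-1$ |

Cutting $\{1,\dots,d\}$ after each element of $R$ divides it into consecutive *blocks*.

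**Theorem 1.**

(a) *For every protocol and every $k\in R$,*

$$
\hat\theta_1\cdots\hat\theta_k\ \ge\ \bar\theta_1\cdots\bar\theta_k, \tag{4}
$$

*with equality for $k=d$. In particular,*

$$
\lambda_\perp\ \ge\ \lambda_U+\frac1\kappa\sum_{m=1}^{\kappa}\ln\bar\theta_m . \tag{5}
$$

(b) *Take any periodic protocol of commuting matrices, for instance a static one. Let $\theta_m^*$ be the geometric mean of its $\bar\theta_j$ over the block containing $m$. By inserting single-link steps with $t\le1$, at a fraction of the times that tends to zero, one obtains periodic protocols whose mean couplings tend to the original one and for which*

$$
\hat\theta_m\to\theta_m^*\qquad(m=1,\dots,d). \tag{6}
$$

*Thus (5) is sharp on every substrate.*

(c) *For each $k\notin R$, some periodic protocol violates (4).*

Part (a) is derived in Appendix A. It combines a discrete-time form of an averaging inequality for cooperative systems [11, 12] with sign properties of minors, of the kind used for totally positive and $k$-positive systems [13]. The same list of graphs appears in the classification of balanced exterior powers by Mallory, Raz, Tamon and Zaslavsky [14].

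The main point is the converse, parts (b) and (c), derived in Appendix B. It shows that these sign patterns are the only obstruction to equalizing the spectrum. It is known that a linear system can be brought to its mean exponent by adding rotations [15]. No rotation is directly available here, since every step is a symmetric contraction along an existing link.

The same argument solves the optimization problem for flows with an exactly prescribed mean. Consider

$$
\dot x_i=F(x_i)-\sum_jL_{ij}(t)\,x_j,
$$

where $L(t)$ is a periodic, piecewise constant Laplacian on $\mathcal G$. The variational equation factorizes as in Section 3.2. Hence $\lambda_\perp=\lambda_U-\mu$, where $\mu$ is the slowest decay rate of $\dot v=-L(t)v$ on $V$.

**Corollary 1.** *Let $\bar L$ be a Laplacian with positive weights on all links of $\mathcal G$, and let $\bar\mu_1\le\dots\le\bar\mu_d$ be its eigenvalues on $V$. Over all such $L(t)$ with time average $\bar L$,*

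$$
\sup\mu=\frac{\bar\mu_1+\dots+\bar\mu_\kappa}{\kappa}. \tag{7}
$$

Suppose that every link has mean weight one. Then (7) equals $2-2\cos(\pi/N)$ on a path and $2-2\cos(2\pi/N)$ on a cycle, which are the static values. On every other connected graph it is at least $1$, because $\operatorname{tr}\bar L\ge2(N-1)$ and $\bar\mu_d\le N$. Moving one end site of a long path so as to form a fork therefore raises the optimal rate by a factor of order $N^2$.

### 4.2. The effective coupling

We first consider whether an effective static lattice exists, and whether it can be circulant.

**Proposition 1.**

(a) *For every protocol there is a symmetric stochastic matrix, in general with long-range links, whose eigenvalues on $V$ are $\hat\theta_1,\dots,\hat\theta_d$.*

(b) *Suppose that the $G_n$ are independent and that, for each link $e$, some $E_e(t)$ with $t>0$ occurs with positive probability. Then $\hat\theta_1>\dots>\hat\theta_d$, and no real circulant coupling has these transversal exponents.*

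*Proof.* For (a) we use a construction of Soules type [16]. Choose successively finer partitions of the sites into $1,2,\dots,N$ parts. Let $P_m$ be the matrix that averages over each part of the partition with $m+1$ parts. With $\hat\theta_0=1$ and $\hat\theta_N=0$, the matrix $\sum_{m=0}^d(\hat\theta_m-\hat\theta_{m+1})P_m$ is a convex combination of symmetric stochastic matrices. The $P_m$ are nested orthogonal projections, so it has the required eigenvalues.

For (b) we use the theorem of Gol'dsheid and Margulis [17]. It applies to independent, identically distributed invertible real matrices with $\mathbb E\ln^+\|G_0^{\pm1}\|<\infty$. It states that the Lyapunov exponents are distinct if the Zariski closure of the semigroup generated by the support contains $SL(V)$.

This closure is a group. It contains infinitely many points $E_e(jt)$ of the line $\{I-sL_e\}$, and hence all invertible points of that line. Its Lie algebra thus contains every $L_e$, and equals $\mathfrak{gl}(V)$ by Lemma 3 below. So the exponents are distinct. In a real circulant matrix, however, the Fourier modes $1$ and $N-1$ have eigenvalues of equal modulus. ∎

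Part (b) applies to a ring whose links are switched on independently with a common probability in $(0,1)$, each with a fixed weight smaller than $1/4$. The expectation stated in the conclusions of [1] therefore fails for every $N\ge3$.

We now reverse the question and ask which static networks arise as effective ones.

**Theorem 2.** *The following statements are equivalent.*

(i) *The substrate is not bipartite, and is not a cycle longer than a triangle. That is, $R=\{d\}$.*

(ii) *Let $\bar L$ be any Laplacian with positive weights on all links of $\mathcal G$. Let $\hat G$ be any symmetric, positive definite, stochastic matrix for which the eigenvalue $1$ is simple and $\det\hat G=e^{-\operatorname{tr}\bar L}$. Then for every sufficiently large $T$ there is a $T$-periodic protocol of single-link steps, each with $t\le\operatorname{tr}\bar L$, such that*

$$
\bar G=e^{-\bar L},\qquad G_{T-1}\cdots G_0=\hat G^{\,T}. \tag{8}
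$$

The derivation is in Appendix C. The matrix $\hat G$ need not be supported on $\mathcal G$, and (8) is an identity of matrices, so it fixes the eigenvectors as well as the spectrum. On these substrates, the determinant is the only relation between the mean coupling and the effective one.

In particular, $\hat G$ may be the uniform all-to-all coupling. Then (5) is attained exactly, with all transversal exponents equal. Among static undirected networks, only the complete graph has such a spectrum.

### 4.3. Example

Take tent maps, for which $\lambda_U=\ln2$, on a ring of $N\ge7$ sites. Couple each site to its first and second neighbours with weight $0.15$. The eigenvalues of this static coupling are

$$
\Gamma(q)=0.4+0.3(\cos q+\cos2q),\qquad q=2\pi m/N .
$$

Since $\cos q+\cos2q\ge-9/8$, the matrix is admissible. Since $\Gamma(2\pi/N)>1/2$, the synchronized state is unstable. By [1], it remains unstable under every circulant protocol with the same mean coupling.

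The substrate contains triangles and is not a cycle, so $\kappa=N-1$. The geometric mean of the transversal eigenvalues is at most their arithmetic mean, which is $(0.4N-1)/(N-1)<0.4$. By Theorem 1(b), inserting single-link steps at an arbitrarily small fraction of the times gives

$$
\lambda_\perp<\ln0.8<0\qquad\text{for every }N\ge7 .
$$

With first neighbours only, the outcome is the opposite. Suppose that $\bar G$ is the nearest-neighbour coupling of strength $\varepsilon<1/2$. Then (5) gives

$$
\lambda_\perp\ge\lambda_U+\ln\big(1-\varepsilon+\varepsilon\cos(2\pi/N)\big)
$$

for every protocol on the cycle. No such protocol stabilizes a large ring of chaotic maps.

## 5. Conclusions

We extended the effective description of [1] to positive definite couplings that need not commute. The weighted average over topologies gives the bounds (4). They hold for all protocols precisely when $k\in R$, and they yield the optimal transversal exponent on every connected graph. On non-bipartite graphs other than long cycles, switching realizes any positive definite effective coupling with the correct determinant.

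These results concern linear stability. The optimal protocols have tuned weights and may have very long periods, during which perturbations can grow considerably. We have not estimated these periods or the basins of attraction, and the equivalence far from $\mathcal S$ conjectured in [1] is not addressed.

## Appendix A. Derivation of Eq. (4)

For $k=d$, the equality follows from $\det H_n=\prod_t\det G_t$ and the ergodic theorem. Let $k\in R$ with $k<d$, and put $r=k+1$.

**Lemma 1.** *There is a diagonal matrix $D$ with entries $\pm1$ such that $D(\wedge^rG)D$ has non-negative entries for every admissible $G$.*

*Proof.* The entries of $\wedge^rG$ are the minors $\det G[K,K']$ with $|K|=|K'|=r$.

Suppose that $\mathcal G$ is a path or a cycle, and number the sites consecutively. A non-zero term of the minor corresponds to a bijection $K\to K'$ that sends each site to itself or to a neighbour. It splits into closed orbits and into chains leading from $K\setminus K'$ to $K'\setminus K$. The chains are disjoint arcs of $\mathcal G$.

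Fix the chains, and let $K_0$ be the set of sites of $K$ not on them. The sum over the permutations of $K_0$ is the product of three factors:

- the entries of $G$ along the chains, which are non-negative;
- the principal minor $\det G[K_0,K_0]$, which is positive (and equal to $1$ if $K_0$ is empty);
- the sign of the bijection that follows the chains and fixes $K_0$.

On a path, that bijection preserves the order, so its sign is $+1$. On a cycle, it preserves the cyclic order, so it is a cyclic shift of $r$ objects. Its sign is again $+1$, because $r$ is odd. We may take $D=I$.

Suppose that $\mathcal G$ is bipartite and $r=N-1$. Let $\sigma_i=\pm1$ indicate the side of site $i$, so that $\sigma_i\sigma_jL_{ij}\ge0$ for all $i,j$. The spectrum of $L$ lies in $[0,1)$, so $G^{-1}=\sum_{l\ge0}L^l$ and $\sigma_i\sigma_j(G^{-1})_{ij}\ge0$. The minor that omits row $i$ and column $j$ equals $(-1)^{i+j}(G^{-1})_{ij}\det G$. We may take $D$ with entries $(-1)^i\sigma_i$. ∎

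**Lemma 2.** *If $B_0,\dots,B_{n-1}$ are symmetric and positive definite, with non-negative entries, then*

$$
\lambda_{\max}\Big(\sum_t\ln B_t\Big)\le\ln\|B_{n-1}\cdots B_0\mathbf 1\|_\infty .
$$

*Proof.* Let $B$ be one of the matrices and let $z$ be a vector with positive entries. Put $\Delta=\operatorname{diag}\big((Bz)_i/z_i\big)$. For every $x$,

$$
x^{\mathsf T}(\Delta-B)x=\tfrac12\sum_{i,j}B_{ij}z_iz_j\Big(\frac{x_i}{z_i}-\frac{x_j}{z_j}\Big)^2\ge0 .
$$

The logarithm is operator monotone, so $\ln B\preceq\ln\Delta$. Apply this to $B_t$ and $z^{(t)}=B_{t-1}\cdots B_0\mathbf 1$. The sum over $t$ telescopes to $\sum_t\ln B_t\preceq\operatorname{diag}(\ln z_i^{(n)})$. ∎

Now take $B_t=D(\wedge^rG_t)D$. Up to conjugation by $D$, the matrix $\ln B_t$ is the additive compound of $\ln G_t$. The additive compound is linear in its argument, and its eigenvalues are the sums of $r$ eigenvalues of the argument.

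After division by $n$, the left side in Lemma 2 therefore tends to the sum of the $r$ largest eigenvalues of $\ln\bar G$. This sum is $\ln(\bar\theta_1\cdots\bar\theta_k)$.

Since $H_n=1\oplus H_n|_V$ and $\|H_n|_V\|\le1$, we have $\|\wedge^rH_n\|=\|\wedge^k(H_n|_V)\|$. The right side in Lemma 2 is at most the logarithm of this norm plus a constant. By (2), this proves (4).

## Appendix B. Derivation of Eqs. (6) and (7)

Let $\Sigma\subset GL(V)$ be the semigroup of finite products of single-link steps. It is path connected, since all the parameters $t$ can be shrunk to zero. We write $\rho$ for the spectral radius.

**Lemma 3.** *The $L_e$ generate the Lie algebra $\mathfrak{gl}(V)$. Consequently, $\Sigma$ acts irreducibly on each $\wedge^kV$.*

*Proof.* Put $Z_{ef}=a_ea_f^{\mathsf T}$, and let $\mathfrak g$ be the generated algebra. If $e\ne f$ share a site, choose signs so that $a_e\cdot a_f=1$. Then

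$$
[Z_{ee},Z_{ff}]=Z_{ef}-Z_{fe},\qquad [Z_{ee},Z_{ef}-Z_{fe}]=2(Z_{ef}+Z_{fe}-Z_{ee}),
$$

so $Z_{ef}\in\mathfrak g$. Moreover,

$$
[Z_{ef},Z_{fh}]=2Z_{eh}-(a_h\cdot a_e)Z_{ff}.
$$

By connectedness, $Z_{eh}\in\mathfrak g$ for all links $e,h$. These matrices span $\mathfrak{gl}(V)$, because the $a_e$ span $V$.

A $\Sigma$-invariant subspace of $\wedge^kV$ is invariant under each $L_e$, as one sees by differentiating at $t=0$. It is then invariant under $\mathfrak{gl}(V)$, which acts irreducibly. ∎

**Lemma 4.** *If $k\notin R$, the closure of $\Sigma$ contains an orthogonal projection $P$ onto a $k$-dimensional subspace $U\subset V$, and a map $Q=PQP$ with $\det(Q|_U)<0$.*

*Proof.* For a partition of the sites into connected parts, consider the projection that averages over each part. It equals $\lim_{t\to\infty}e^{-tL}$, where $L$ has unit weights on the links inside the parts. By the Lie product formula, it belongs to the closure of $\Sigma$. With $k+1$ parts, it has rank $k$ on $V$. All these maps fix $\mathbf 1$, so determinants may be computed in $\mathbb R^N$.

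*Case 1: some site $c$ has degree at least three, and $k\le d-2$.* Choose a spanning tree containing three links at $c$. Delete $k-1$ of its $N-4$ other links. This leaves $k$ components; let $P_0$ be the corresponding projection, and let $Z$ be the component of $c$.

Deleting the $j$-th of the three links separates from $c$ a set $Z_j\subset Z$. The sets $Z_1,Z_2,Z_3$ are disjoint. The resulting partition has the projection

$$
P_j=P_0+\frac{f_jf_j^{\mathsf T}}{|f_j|^2},\qquad f_j=\mathbf 1_{Z_j}-\frac{|Z_j|}{|Z|}\mathbf 1_Z .
$$

For $i\ne j$ we have $f_i\cdot f_j=-|Z_i||Z_j|/|Z|<0$. Hence $Q=P_1P_3P_2P_1$ fixes the range of $P_0$ and multiplies $f_1$ by a negative number. Take $P=P_1$.

*Case 2: $\mathcal G$ contains a cycle of length $\ell$, and $k+1=q+N-\ell$ with $q$ even and $2\le q<\ell$.* Number the links of the cycle consecutively, and cut links $1,\dots,q$. The $q$ arcs, together with the other sites as singletons, form a partition with $k+1$ parts. Let $P$ be its projection. Label each arc by the cut at which it begins.

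Advancing a cut to the next link, if that link is uncut, transfers one site between two arcs and leaves both non-empty. The new projection maps the range of the old one to its own range. In the bases of labelled indicator vectors, this map has a positive diagonal and only one non-zero entry off the diagonal. Its determinant is therefore positive.

Advance the last cut from link $q$ to link $\ell$. Then advance each of the other cuts by one link, starting from the front. Finally, advance the last cut to link $1$. The original partition is restored, with its $q$ arcs cyclically relabelled. This permutation is odd, so the product $Q$ of the successive projections has negative determinant on the range of $P$.

These cases cover every $k\notin R$. If $\mathcal G$ is a cycle and $k<d$ is odd, Case 2 applies with $\ell=N$. A substrate that is neither a path nor a cycle has a site of degree at least three, so Case 1 applies for $k\le d-2$. If it is not bipartite and $k=d-1$, Case 2 applies to an odd cycle, with $q=\ell-1$. ∎

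**Lemma 5.** *If $k\notin R$ and $u,v\in\wedge^kV$, there is $M\in\Sigma$ with $\langle v,(\wedge^kM)u\rangle=0$.*

*Proof.* We may assume $u,v\ne0$. Let $\omega$ be a unit vector spanning $\wedge^kU$. Then $\wedge^kP=\omega\omega^{\mathsf T}$, and $\wedge^kQ$ is a negative multiple of it. By irreducibility, there are $M_1,M_2\in\Sigma$ with

$$
\langle\omega,(\wedge^kM_1)u\rangle\ne0,\qquad\langle v,(\wedge^kM_2)\omega\rangle\ne0 .
$$

The continuous function $M\mapsto\langle v,(\wedge^kM)u\rangle$ thus has opposite non-zero signs at $M_2PM_1$ and $M_2QM_1$. It therefore takes both signs on the connected set $\Sigma$, and vanishes somewhere on it. ∎

The next lemma cancels the dominant term of an exterior power. We borrow this device from the perturbation theory of cocycles of Bochi and Viana [18]. Here Lemma 5 takes the place of their freely chosen perturbations.

**Lemma 6.** *Let $A\in GL(V)$ and $\delta>0$. There is a product $B$ of $n\ge1$ copies of $A$ and fewer than $\delta n$ single-link steps with $t\le1$, whose eigenvalue moduli $\beta_1\ge\dots\ge\beta_d$ satisfy*

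$$
\beta_1\cdots\beta_k\le e^{\delta n}\rho(\wedge^kA)^n\qquad\text{for all }k, \tag{B.1}
$$

$$
\beta_k/\beta_{k+1}\le e^{\delta n}\qquad\text{for all }k\notin R. \tag{B.2}
$$

*Proof.* For a product $B$ containing $n$ copies of $A$, put

$$
s_k(B)=\frac1n\ln\rho(\wedge^kB),\qquad\Phi(B)=\sum_{k=1}^ds_k(B).
$$

Let $\mathcal W$ be the set of products that have fewer than $\delta n$ inserted steps, each with $t\le1$, and satisfy $s_k(B)<s_k(A)+\delta$ for all $k$. It contains $A$. On $\mathcal W$,

$$
s_k(B)\ge\frac{k}{dn}\ln|\det B|\ge\frac kd\big(\ln|\det A|-2\delta\big),
$$

so $\Phi$ is bounded below. Choose $B\in\mathcal W$ with $\Phi(B)<\inf_{\mathcal W}\Phi+\delta/2$. It satisfies (B.1).

Suppose that (B.2) fails for some $k\notin R$. Then $\wedge^kB$ has a simple real dominant eigenvalue $\gamma$, and

$$
(\wedge^kB)^j=\gamma^juv^{\mathsf T}+Y^j,\qquad\rho(Y)=|\gamma|\,\beta_{k+1}/\beta_k<|\gamma|e^{-\delta n}.
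$$

Take $M$ from Lemma 5 for these $u$ and $v$, and subdivide its steps so that $t\le1$. Put $B_j=B^jMB^j$, which contains $2jn$ copies of $A$. The term of order $\gamma^{2j}$ in $\wedge^kB_j$ vanishes. By Gelfand's formula,

$$
\limsup_{j\to\infty}s_k(B_j)\le\frac{\ln|\gamma|+\ln\rho(Y)}{2n}<s_k(B)-\frac\delta2 .
$$

For every other index $l$, submultiplicativity and Gelfand's formula give $\limsup_js_l(B_j)\le s_l(B)$.

Since $M$ is fixed, the number of inserted steps per copy of $A$ in $B_j$ tends to its value in $B$. For large $j$ we therefore have $B_j\in\mathcal W$ and $\Phi(B_j)<\Phi(B)-\delta/2<\inf_{\mathcal W}\Phi$. This is a contradiction. ∎

*Proof of Theorem 1(b).* Let the given protocol have period $p$, and put $A=H_p|_V$. By commutativity, the eigenvalues of $A$ are the $\bar\theta_m^{\,p}$. Repeat periodically the product $B$ of Lemma 6. Its period is $T\in[np,\,n(p+\delta)]$, and $\hat\theta_m=\beta_m^{1/T}$.

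Each inserted step has $\|\ln E_e(t)\|\le2$, so the mean coupling tends to the original one as $\delta\to0$. For $k\in R$, inequalities (4) and (B.1) show that $\hat\theta_1\cdots\hat\theta_k$ tends to the original $\bar\theta_1\cdots\bar\theta_k$. By (B.2), the ratios of the $\hat\theta_m$ within a block tend to one. This gives (6). ∎

*Proof of Theorem 1(c).* Delete $k$ links from a spanning tree, and put small positive weights on the remaining ones. This static coupling has $\bar\theta_1=\dots=\bar\theta_k=1>\bar\theta_{k+1}$. The indices $k$ and $k+1$ lie in the same block, so $\theta_1^*\cdots\theta_k^*<1$. The protocols of part (b) eventually violate (4). ∎

*Proof of Corollary 1.* Since $e^{-\tau L}=\lim_j(I-\tau L/j)^j$, Lemma 1 also holds for $e^{-\tau L}$. The argument of Appendix A with $k=\kappa$ then gives $\kappa\mu\le\bar\mu_1+\dots+\bar\mu_\kappa$.

Conversely, apply Lemma 6 to $A=e^{-\bar L}|_V$. From (B.1) and (B.2),

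$$
-\frac1n\ln\beta_1\ge\frac{\bar\mu_1+\dots+\bar\mu_\kappa}{\kappa}-(\kappa+1)\delta .
$$

The product $B$ is the propagator of a piecewise constant Laplacian with time integral $n\bar L+L'$, where all weights of $L'$ are at most $\delta n$. Let $w$ be the least link weight of $\bar L$. Then $L''=(\delta n/w)\bar L-L'$ is a Laplacian on $\mathcal G$.

Follow $B^j$ by the contraction $e^{-jL''}$. The total integral is $T\bar L$, with $T=jn(1+\delta/w)$. Rescale time, and the weights inversely, so that the period is $T$. The propagator is unchanged, the average is exactly $\bar L$, and $\mu\ge-T^{-1}\ln\|B^j\|$. Letting $j\to\infty$ and then $\delta\to0$ gives (7). ∎

## Appendix C. Derivation of Eq. (8)

**Lemma 7.** *If $R=\{d\}$, every linear map of $V$ with positive determinant is a positive multiple of an element of $\Sigma$.*

The link between controllability and invariant cones in exterior powers is known from the theory of semigroups in Lie groups [19, 20]. We give a direct proof, adapting the perturbation of periodic products used by Bonatti, Díaz and Pujals [21].

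*Proof.* We use Krener's theorem [22]: if smooth vector fields generate a Lie algebra of full rank at every point, the set reachable from a point by concatenating their forward flows has non-empty interior. By Lemma 3, $\Sigma$ has an interior point $A$ in $GL(V)$. Choose $\eta>0$ such that $XA$ is interior whenever $\|X-I\|<\eta$. Note that the product of an interior point with any element of $\Sigma$ is again interior.

Apply Lemma 6 to $A$, with $e^{d\delta}-1<\eta$. By (B.2), $\beta_1/\beta_d\le e^{d\delta n}$. After a cyclic permutation of the factors, which does not change the eigenvalues,

$$
B=C_n\cdots C_1,\qquad C_i=AM_i,\quad M_i\in\Sigma .
$$

Choose a $B$-invariant flag $0=F_0\subset F_1\subset\dots\subset F_s=V$ such that all eigenvalues on $F_j/F_{j-1}$ have the same modulus $b_j$. Put $F_j^{(i)}=C_i\cdots C_1F_j$. Let $X_i$ act on the orthogonal complement of $F_{j-1}^{(i)}$ in $F_j^{(i)}$ as the scalar $(\beta_1/b_j)^{1/n}$.

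Then $\|X_i-I\|<\eta$, so $B'=X_nC_n\cdots X_1C_1$ is interior to $\Sigma$. It preserves the flag, and acts on $F_j/F_{j-1}$ as $\beta_1/b_j$ times $B$. All its eigenvalues therefore have modulus $\beta_1$.

Let $\tilde\Sigma$ be the semigroup of positive multiples of elements of $\Sigma$. Its interior contains $B'/\beta_1$, whose eigenvalues lie on the unit circle. Passing to a power, we may assume that each eigenvalue is either $1$ or non-real. In a suitable real Schur form, the diagonal then consists of:

- $2\times2$ blocks of determinant one with trace in $(-2,2)$;
- blocks $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$;
- at most one further entry, equal to $1$.

A block of the second kind is a limit of blocks of the first kind. For $b=0$ use small rotations, and for $b\ne0$ use $\left(\begin{smallmatrix}1-\epsilon b^2&b\\-\epsilon b&1\end{smallmatrix}\right)$ with $\epsilon\downarrow0$.

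A small change of the diagonal blocks thus makes all the eigenvalues distinct roots of unity. The resulting interior point has finite order, so $I$ is interior to $\tilde\Sigma$. A neighbourhood of $I$ generates the connected group $GL^+(V)$ as a semigroup, and hence $\tilde\Sigma=GL^+(V)$. ∎

*Proof of Theorem 2.* Assume (i), and write $\bar L=\sum_ew_eL_e$. Let $h_1,\dots,h_d$ be an orthonormal eigenbasis of $\hat G$ on $V$, with eigenvalues $e^{-\nu_j}$. Then $\nu_j>0$, and $\sum_j\nu_j=\operatorname{tr}\bar L=2\sum_ew_e$.

For each link $e$ and each $j$, choose a rotation $O_{ej}$ of $V$ that takes $a_e/\sqrt2$ to $h_j$. By Lemma 7, we can fix products of single-link steps $W_{ej}$ and $W'_{ej}$ that are positive multiples of $O_{ej}$ and $O_{ej}^{-1}$. Let $c$ be the product of all these multipliers. Let $u_e$ be the sum of the parameters $t$ that all these products spend on link $e$. Taking determinants gives $d\ln c=-2\sum_eu_e$.

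For any $t_{ej}\ge0$ we have, on $V$,

$$
\prod_{e,j}W_{ej}\,E_e(t_{ej})\,W'_{ej}=c\,\exp\Big(-2\sum_{e,j}t_{ej}\,h_jh_j^{\mathsf T}\Big). \tag{C.1}
$$

We require

$$
\sum_jt_{ej}=Tw_e-u_e,\qquad\sum_et_{ej}=\tfrac12(T\nu_j+\ln c).
$$

For large $T$ all the right-hand sides are positive, and the two families have the same total. A solution is given by the product of the prescribed row and column sums, divided by that total. With this choice, (C.1) equals $\hat G^T$, and the total parameter spent on link $e$ is $Tw_e$.

The number $m$ of single-link steps in (C.1) does not depend on $T$. The sum of their parameters is $\tfrac12T\operatorname{tr}\bar L$. Subdividing them so that $t\le\operatorname{tr}\bar L$ leaves at most $m+T/2$ steps. For $T\ge2m$, we complete the period with identity steps, and (8) follows.

Now assume (ii), and take the matrix $\hat G$ that is a multiple of the identity on $V$. All the $\hat\theta_m$ then equal the geometric mean of the $\bar\theta_m$. If $R$ contained some $k<d$, inequality (4) would force all the $\bar\theta_m$ to be equal. Then $\bar L$ would be a multiple of the Laplacian of the complete graph, so $\mathcal G$ would be complete. But a complete graph has $R=\{d\}$, which is a contradiction. ∎

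## References

[1] R.F. Pereira, R.M. Szmoski, S.E. de S. Pinto, Effective dynamics for chaos synchronization in networks with time-varying topology, arXiv preprint (May 2010).

[2] I.V. Belykh, V.N. Belykh, M. Hasler, Physica D 195 (2004) 188.

[3] D.J. Stilwell, E.M. Bollt, D.G. Roberson, SIAM J. Appl. Dyn. Syst. 5 (2006) 140.

[4] S. Boccaletti, D.-U. Hwang, M. Chavez, A. Amann, J. Kurths, L.M. Pecora, Phys. Rev. E 74 (2006) 016102.

[5] R.E. Amritkar, C.-K. Hu, Chaos 16 (2006) 015117.

[6] W. Lu, F.M. Atay, J. Jost, SIAM J. Math. Anal. 39 (2007) 1231.

[7] M. Porfiri, Phys. Rev. E 85 (2012) 056114.

[8] Y. Zhang, S.H. Strogatz, Nat. Commun. 12 (2021) 3273.

[9] T. Nishikawa, A.E. Motter, Proc. Natl. Acad. Sci. USA 107 (2010) 10342.

[10] R. Jeter, A. Boateng, M. Porfiri, I. Belykh, Rate-selective synchronization in switching networks: when timing meets structure, arXiv:2611.03355.

[11] V. Hutson, W. Shen, G.T. Vickers, Proc. Amer. Math. Soc. 129 (2001) 1669.

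[12] J. Mierczyński, Proc. Amer. Math. Soc. 143 (2015) 1127.

[13] E. Weiss, M. Margaliot, A generalization of linear positive systems with applications to nonlinear systems, arXiv:1902.01630.

[14] D. Mallory, A. Raz, C. Tamon, T. Zaslavsky, Electron. J. Combin. 20(2) (2013) P43.

[15] L. Arnold, H. Crauel, V. Wihstutz, SIAM J. Control Optim. 21 (1983) 451.

[16] G.W. Soules, Linear Multilinear Algebra 13 (1983) 241.

[17] I.Ya. Gol'dsheid, G.A. Margulis, Russian Math. Surveys 44(5) (1989) 11.

[18] J. Bochi, M. Viana, Ann. of Math. 161 (2005) 1423.

[19] L.A.B. San Martin, P.A. Tonelli, Semigroup Forum 50 (1995) 59.

[20] E.V. Castelani, J.A.N. Cossich, A.J. Santana, E.C. Viscovini, Invariant cones for semigroups and controllability of bilinear control systems, arXiv:2107.11475.

[21] C. Bonatti, L.J. Díaz, E.R. Pujals, Ann. of Math. 158 (2003) 355.

[22] A.J. Krener, SIAM J. Control 12 (1974) 43.
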